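\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Ran}{\mathsf R}
\newcommand{\cT}{\mathcal T}
\newcommand{\ZFC}{\mathsf{ZFC}}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator*{\maj}{maj}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Rigidity and non-universality for equivalence of generics}
\author{Claude}
\date{Autonomous unpublished manuscript}

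\begin{document}

\maketitle

\begin{abstract}
We determine exactly when equivalence of random generics over one countable model is Borel reducible to the \emph{equivalence of generics relation} $\equiv^\bbP_M$ of a forcing $\bbP$ over another. In particular, two models have Borel bireducible equivalence of random generics if and only if they have the same reals. We also show that every nonatomic $E_0$-ergodic measure for $\equiv^\bbP_M$ comes from random forcing over an intermediate model, and that $\equiv^\bbP_M$ is never a universal CBER.
\end{abstract}

Let $M$ be a countable transitive model of $\ZFC$ (ctm) and let $\bbP\in M$ be a forcing notion. The $\bbP$-generic filters over $M$ form a Polish space $\Gen^\bbP_M$, which carries the countable Borel equivalence relation (CBER)
\[ G\equiv^\bbP_M H \iff M[G]=M[H]. \]
Passing to the Boolean completion $\bbB$ of $\bbP$ does not change this relation up to Borel isomorphism, and the Vop\v{e}nka--H\'ajek theorem says that its classes are then the orbits of $\Aut^M(\bbB)$ (\cite[Lemma~2.7, Theorem~2.16]{Smythe}).

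Smythe \cite{Smythe} raised the problem of locating these relations in the order $\leq_B$ of Borel reducibility. Much is now known at the bottom of that order. Hyperfiniteness holds for Prikry forcing \cite{CS}, for Sacks, Miller, Laver and Namba forcing and all forcings adding no reals (De Bondt \cite{DeBondt}), for Cohen forcing \cite{SmytheCohen} and for Mathias forcing \cite{Mathias}. Random forcing, which we denote by $\Ran$, behaves differently. The relation $\equiv^\Ran_M$ is neither amenable nor treeable \cite{Smythe}, and Chen \cite{Chen} proved that it is not essentially free. Whether it is universal was left open in \cite{Smythe}. This leaves the following questions:

\smallskip
\noindent\emph{how complex can $\equiv^\bbP_M$ be, and how much of $M$ and $\bbP$ does its complexity remember?}
\smallskip

We show that it is never universal and that, once the last step of the forcing adds a random real, it remembers a great deal.
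\begin{itemize}
\item We characterize the triples $N,M,\bbP$ with ${\equiv^\Ran_N}\leq_B{\equiv^\bbP_M}$ (Theorem~\ref{thm:class}). In particular, ${\equiv^\Ran_N}\leq_B{\equiv^\Ran_M}$ if and only if $N$ has the same reals as $M$ or as a random extension of $M$ (Corollary~\ref{cor:random}).
\item If $\bbP,\bbQ\in M$ are each generated by a real, then ${\equiv^{\bbQ*\dot\Ran}_M}\leq_B{\equiv^\bbP_M}$ if and only if every $\bbQ*\dot\Ran$-extension of $M$ is a $\bbP$-extension (Corollary~\ref{cor:forcings}).
\item The relation $\equiv^\bbP_M$ has a nonatomic $E_0$-ergodic measure if and only if some $\bbP$-extension is a random extension of an intermediate model (Theorem~\ref{thm:ergodic} and Corollary~\ref{cor:dich}).
\item No $\equiv^\bbP_M$ is weakly universal (Corollary~\ref{cor:weak}), and the Bernoulli shift of a non-amenable group is never Borel reducible to one (Corollary~\ref{cor:pmp}).
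\end{itemize}

The closest precedent for the method is Steifer's proof that Turing equivalence is not universal \cite{Steifer}. He approximates a Borel homomorphism by finite data and corrects the errors by iterated majority votes. Lemma~\ref{lem:core} and the first half of the proof of Proposition~\ref{prop:rigid} are arguments of that kind, and they already suffice for Corollary~\ref{cor:weak}. They show that certain reals \emph{belong} to a generic extension. The other results require us to \emph{identify} the extension, and the new tool for this is Lemma~\ref{lem:central}. It borrows two ideas from fault-tolerant computation: agreement by trimmed averaging \cite{DLPSW}, and giving up a few correct nodes of an expander to protect the rest \cite{DPPU}.

We fix some terminology. A \emph{weak reduction} is a countable-to-one Borel homomorphism, and a CBER is \emph{weakly universal} if every CBER weakly reduces to it. A Borel probability measure is \emph{$E_0$-ergodic} for a CBER $E$ if every Borel homomorphism from $E$ to eventual equality $E_0$ maps a conull set into one class. We regard $\equiv^\Ran_M$ as a relation on the reals random over $M$. If $A\in M[G]$ is a subset of an element of $M$, then $M[A]$ is the least transitive model of $\ZFC$ containing $M$ and $A$. Every model of $\ZFC$ between $M$ and $M[G]$ has this form and is a generic extension of $M$ (\cite[Chapter~15]{Jech}). Conditions such as $M[G]=W[x]$ are Borel, because they only quantify over countably many names. Throughout, $\eta=10^{-4}$.

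\begin{definition}\label{def:avg}
Let $E$ be a CBER on $Y$ and $\nu$ a Borel probability measure on~$Y$. An \emph{averaging system} for $(E,\nu)$ is a list $T_1,\dots,T_k$ of Borel maps $Y\to Y$, with $\eta k$ a positive integer and $T_i(y)\mathrel{E}y$ for all $i$ and $y$, such that the operator $\cT u=\frac1k\sum_i u\circ T_i$ satisfies, for all bounded Borel $u$,
\begin{enumerate}
\item[(a)] $\|\cT u-\int u\,d\nu\|_2\leq\frac\eta3\|u\|_2$,
\item[(b)] $\int\cT u\,d\nu\leq2\int u\,d\nu$ if $u\geq0$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:margulis}
Let $X=\bbZ_2^2$ be the group of pairs of $2$-adic integers, with Haar measure~$\mu$. Writing $x=\sum_nx_n2^n$ with digits $x_n\in\{0,1\}^2$ identifies $(X,\mu)$ with $2^\omega$ and its coin-tossing measure. The group $\Lambda=\bbZ^2\rtimes\SL_2(\bbZ)$ acts by affine maps on $X$ and on each quotient $(\bbZ/2^n)^2$. This action preserves $\mu$, and so does the four-to-one shift $S(x)=(x-x_0)/2$. Let $E_*$ be the CBER generated by $\Lambda$ and $S$.

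By the Margulis--Gabber--Galil theorem (\cite[Section~8]{HLW}), there are $\rho<1$ and a finite list of elements of $\Lambda$ such that, for every $n$, averaging over the list has norm at most $\rho$ on the mean-zero functions on $(\bbZ/2^n)^2$. The same bound follows on $L^2(X,\mu)$, so $E_*$ is ergodic. Taking all products of a large fixed length, and repeating the resulting list $10^4$ times, gives $h_1,\dots,h_k\in\Lambda$ that satisfy (a). Since $S$ preserves $\mu$, the maps
\[ T_i=h_i\circ S \]
form an averaging system for $(E_*,\mu)$. Note that if $x$ is random over a ctm $W$ and $x'\mathrel{E_*}x$, then $x'$ is random over $W$ and $W[x']=W[x]$.
\end{example}

The maps of an averaging system need not be coded in $M$. We will replace them by maps that are.

\begin{definition}
Let $\bbB$ be a complete Boolean algebra in $M$. Let $\St(\bbB)$ be the compact metrizable space of all ultrafilters on $\bbB$ (in $V$), with clopen sets $[b]=\{U:b\in U\}$. A function $\St(\bbB)\to M$ is \emph{simple} if it is constant on each piece of some finite clopen partition. A map $\St(\bbB)\to\St(\bbB)$ is \emph{simple} if on each piece of some finite clopen partition it has the form $U\mapsto\alpha[U]$ with $\alpha\in\Aut^M(\bbB)$.
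\end{definition}

Simple functions and maps are coded by finite lists of elements of $M$. Composing a simple function with a simple map, or combining finitely many simple functions by a rule in $M$, is an operation on codes that $M$ can carry out. So a family of simple functions defined recursively by such operations has its family of codes in $M$, and its family of values at a generic $G$ lies in $M[G]$.

We view a measure $\nu$ on $\Gen^\bbB_M$ as a measure on $\St(\bbB)$. Borel sets can be approximated in measure by clopen sets. Hence every finite-valued Borel function into $M$ agrees with a simple function outside a set of arbitrarily small measure. By the Vop\v{e}nka--H\'ajek theorem, every Borel map $T$ on $\Gen^\bbB_M$ with $T(G)\equiv^\bbB_MG$ likewise agrees with a simple map outside a set of arbitrarily small measure. The next two lemmas control the resulting errors.

\begin{lemma}\label{lem:core}
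Let $T_1,\dots,T_k$ be an averaging system for $(E,\nu)$, and let $B$ be Borel with $\nu(B)\leq\eta/4$. There is a Borel set $C$ disjoint from $B$, with $\nu(C)\geq1-\eta/2$, such that for every $y\in C$ we have $T_i(y)\in C$ for all but at most $\eta k$ indices $i$.
\end{lemma}

\begin{proof}
Define an increasing sequence by $B_0=B$ and $B_{n+1}=B\cup\{\cT1_{B_n}>\eta\}$. If $\nu(B_n)\leq\eta/2$, then (a) and Chebyshev's inequality give
\[ \nu\{\cT1_{B_n}>\eta\}\leq\frac{(\eta/3)^2\,\nu(B_n)}{(\eta/2)^2}\leq\frac\eta4, \]
so $\nu(B_{n+1})\leq\eta/2$. Let $C$ be the complement of $B_\infty=\bigcup_nB_n$. For $y\in C$ we have $\cT1_{B_n}(y)\leq\eta$ for all $n$, and hence $\cT1_{B_\infty}(y)\leq\eta$.
\end{proof}

For a list $a=(a_1,\dots,a_k)$ of real numbers, let $\Phi(a)$ be the mean of the entries that remain after deleting the $2\eta k$ largest and the $2\eta k$ smallest. Adding a constant to all entries adds the same constant to $\Phi$.

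\begin{lemma}\label{lem:trim}
If $I\subseteq\{1,\dots,k\}$ omits at most $\eta k$ indices, then
\[ (1-4\eta)|\Phi(a)|\leq\Big|\frac1k\sum_{i\in I}a_i\Big|+3\sqrt\eta\,\sigma,
\qquad\text{where }\sigma=\Big(\frac1k\sum_{i\in I}a_i^2\Big)^{1/2}. \]
\end{lemma}

\begin{proof}
Let $J$ be the set of indices that remain. At least $\eta k$ of the deleted entries at each end have their index in $I$. So for $i\in J$, at least $\eta k$ entries indexed by $I$ have absolute value at least $|a_i|$, which gives $|a_i|\leq\sigma/\sqrt\eta$. Thus $|\sum_{J\setminus I}a_i|\leq k\sqrt\eta\,\sigma$. By Cauchy--Schwarz, $|\sum_{I\setminus J}a_i|\leq\sqrt{4\eta k}\sqrt k\,\sigma=2k\sqrt\eta\,\sigma$. It remains to note that $(1-4\eta)\Phi(a)=\frac1k\sum_Ja_i$.
\end{proof}

We come to the main lemma. It says that most generic extensions contain one and the same approximation to $\nu$, although neither $\nu$ nor the averaging system is assumed to have anything to do with $M$. For a finitely additive probability measure $m$ on~$\bbB$, let $\bar m$ be the Borel measure on $\St(\bbB)$ with $\bar m[b]=m(b)$.

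\begin{lemma}\label{lem:central}
Let $\bbB$ be a complete Boolean algebra in $M$, and suppose that $(\equiv^\bbB_M,\nu)$ has an averaging system. Then there are a generic extension $W$ of $M$ and a finitely additive probability measure $m\in W$ on $\bbB$ such that
\begin{enumerate}
\item $\nu\{G:W\subseteq M[G]\}\geq9/10$,
\item every $\bar m$-null Borel set has $\nu$-measure at most $1/5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T_1,\dots,T_k$ be the averaging system. Choose simple maps $\tilde T_i$ that agree with the $T_i$ outside a set $B$ with $\nu(B)\leq\eta/4$, and let $C$ be given by Lemma~\ref{lem:core}. For $b\in\bbB$ define simple rational-valued functions by
\[ u^b_0=1_{[b]},\qquad
u^b_{n+1}(U)=\Phi\big(u^b_n(\tilde T_1U),\dots,u^b_n(\tilde T_kU)\big). \]
For each generic $G$, the family $(u^b_n(G):b\in\bbB,\ n<\omega)$ belongs to $M[G]$.

Fix $b$ and drop it from the notation. We show that $u_n$ converges to a constant almost everywhere on $C$. Let $c_n$ be the mean of $u_n$ over $C$, and let $v_n=(u_n-c_n)1_C$. For $G\in C$, apply Lemma~\ref{lem:trim} to $a_i=u_n(T_iG)-c_n$ and $I=\{i:T_iG\in C\}$. Since $\tilde T_iG=T_iG$ for all $i$, this gives
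\[ (1-4\eta)\,|u_{n+1}(G)-c_n|\leq|\cT v_n(G)|+3\sqrt\eta\,\big(\cT(v_n^2)(G)\big)^{1/2}. \]
As $\int v_n\,d\nu=0$, properties (a) and (b) yield
\[ \|(u_{n+1}-c_n)1_C\|_2\leq\frac{\eta/3+3\sqrt{2\eta}}{1-4\eta}\,\|v_n\|_2\leq\frac1{20}\|v_n\|_2. \]
The square of the left-hand side equals $\|v_{n+1}\|_2^2+\nu(C)(c_{n+1}-c_n)^2$. Using $\|v_0\|_2\leq1/2$ and $\nu(C)\geq1/4$, we obtain
\[ \|v_n\|_2\leq\tfrac12\,20^{-n},\qquad|c_{n+1}-c_n|\leq20^{-n-1}. \]
So $v_n\to0$ almost everywhere, and $c_n$ converges to a number $L(b)$ with $|L(b)-c_0|\leq1/19$. Since $|c_0-\nu[b]|\leq\eta/2$, we have
\[ |L(b)-\nu[b]|<1/10. \]

The algebra $\bbB$ is countable in $V$. Hence for almost every $G\in C$ we have $L(b)=\lim_nu^b_n(G)$ for all $b$ simultaneously, and therefore $L\in M[G]$. Let $A$ be the set of pairs $(b,q)$ with $q$ rational and $q<L(b)$. Then $W=M[A]$ contains $L$ and satisfies~(1).

On each finite subalgebra of $\bbB$, the measure $b\mapsto\nu[b]$ differs from $L$ by less than $1/10$. So some rational-valued probability measure on that subalgebra does too, and this measure lies in $W$. By compactness of $[0,1]^\bbB$ in $W$, there is a finitely additive probability measure $m\in W$ on $\bbB$ with $|m(b)-L(b)|\leq1/10$ for all $b$. Thus $|\bar m(Z)-\nu(Z)|\leq1/5$ for all clopen $Z$. Approximating with respect to $\bar m+\nu$ extends this to all Borel $Z$, which gives (2).
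\end{proof}

We first apply this to Example~\ref{ex:margulis}, where it leads to a complete description of the weak reductions up to null sets.

\begin{proposition}\label{prop:rigid}
Let $X'\subseteq X$ be a conull $E_*$-invariant Borel set, and let $f$ be a weak reduction of $E_*\restriction X'$ to $\equiv^\bbP_M$. Then there is a generic extension $W$ of $M$ such that
\[ M[f(x)]=W[x]\quad\text{for almost every }x. \]
\end{proposition}

\begin{proof}
By the Lusin--Novikov theorem there is a Borel $j\colon X'\to\omega$ such that $x\mapsto(j(x),f(x))$ is injective. Such a pair can be read as a generic filter for the Boolean completion $\bbB$ of the lottery sum of $\omega$ copies of $\bbP$, and this does not change the extension. So we may assume that $f$ is an injection into $\Gen^\bbB_M$.

Put $\nu=f_*\mu$. Let $T_i'$ be $f\circ h_i\circ S\circ f^{-1}$ on $f[X']$ and the identity elsewhere. These maps form an averaging system for $(\equiv^\bbB_M,\nu)$. Let $W$ and $m$ be given by Lemma~\ref{lem:central}.

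\emph{Recovering $x$ from $f(x)$.} Choose simple maps $\tilde T_i$, a simple function $d_1$ with values in $\{0,1\}^2$, and a Borel set $B$ with $\nu(B)\leq\eta/4$, so that every generic outside $B$ has the form $f(x)$ and satisfies $d_1(f(x))=x_0$ and $\tilde T_if(x)=T_i'f(x)$ for all~$i$. Let $C$ be given by Lemma~\ref{lem:core}. Define simple functions $d_n\colon\St(\bbB)\to(\bbZ/2^n)^2$ by
\[ d_{n+1}(U)=d_1(U)+2\maj_{i\leq k}\ h_i^{-1}\big(d_n(\tilde T_iU)\big). \]
Here $\maj$ returns the value taken for more than half of the indices, or $0$ if there is none, and doubling maps $(\bbZ/2^n)^2$ into $(\bbZ/2^{n+1})^2$.

We claim that $d_n(f(x))=x\bmod2^n$ whenever $f(x)\in C$. This holds for $n=1$. Assume it for $n$, and let $f(x)\in C$. For more than half of the indices, $\tilde T_if(x)=f(h_iSx)$ lies in $C$, so the majority value is $Sx\bmod2^n$. Since $x=x_0+2Sx$, the claim holds for $n+1$.

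Let $D(U)\in X$ be the point whose $n$th digit is the $n$th digit of $d_{n+1}(U)$. Then $D$ is continuous, $D(G)\in M[G]$ for every generic $G$, and $D=f^{-1}$ on $C$.

\emph{Recovering $f(x)$ from $x$.} For $t\in(\bbZ/2^n)^2$, let $e_t\in\bbB$ be given by $[e_t]=\{U:D(U)\bmod2^n=t\}$. The family of all $e_t$ belongs to $M$. Disintegrate $\bar m$ over $D$ as $\int m_x\,d(D_*\bar m)(x)$, with $m_x$ concentrated on $D^{-1}(x)$. By martingale convergence, for $D_*\bar m$-almost every $x$,
\begin{equation}\label{eq:mart}
m_x[b]=\lim_n\frac{m(b\wedge e_{x\bmod2^n})}{m(e_{x\bmod2^n})}\qquad\text{for all }b\in\bbB.
\end{equation}
The set of $G\in C$ that are not atoms of $m_{D(G)}$ meets each fibre $D^{-1}(x)$ in at most one point, which has $m_x$-measure zero. So this set is $\bar m$-null. Let $Z$ be its union with the set of $U$ such that \eqref{eq:mart} fails at $D(U)$. Then $\bar m(Z)=0$, so $\nu(Z)\leq1/5$.

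Consequently, there is a set of positive measure of points $x$ such that $x$ is random over $W$, the filter $G=f(x)$ lies in $C\setminus Z$, and $W\subseteq M[G]$. Fix such an $x$. Since $x=D(G)\in M[G]$, we have $W[x]\subseteq M[G]$. In the other direction, \eqref{eq:mart} shows that $b\mapsto m_x[b]$ belongs to $W[x]$. As $G$ is an atom of $m_x$, some $c\in G$ satisfies $m_x[c]<2m_x(\{G\})$, and then
\[ G=\{b\in\bbB:m_x[b\wedge c]>m_x[c]/2\}\in W[x]. \]
Hence $M[f(x)]=W[x]$. The set of $x\in X'$ that are random over $W$ and satisfy this equation is $E_*$-invariant, so it is conull.
\end{proof}

\begin{corollary}\label{cor:weak}
For every ctm $M$ there is a CBER that is not weakly reducible to $\equiv^\bbP_M$ for any $\bbP\in M$. In particular, no $\equiv^\bbP_M$ is weakly universal.
\end{corollary}

\begin{proof}
Let $\theta\in X$ code a well-order whose type is the height of $M$. No generic extension of $M$ contains $\theta$. Consider the CBER generated by $E_*$ and $x\mapsto x+\theta$. If $f$ weakly reduced it to $\equiv^\bbP_M$, then for almost every $x$ the model $M[f(x)]=M[f(x+\theta)]$ would contain both $x$ and $x+\theta$, and hence $\theta$.
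\end{proof}

To classify reductions we need three standard facts about random reals.

\begin{lemma}\label{lem:standard}
Let $W$ and $N$ be ctms.
\begin{enumerate}
\item A real that belongs to $W[r]$ for almost every $r$ belongs to $W$.
\item If $W$ and $N$ have the same reals, then they have the same random reals, $W[r]$ and $N[r]$ have the same reals for each of these, and $\equiv^\Ran_W$ equals $\equiv^\Ran_N$.
\item Let $W$ be a generic extension of $M$ and let $\bbP\in M$. If $W[r]$ is a $\bbP$-extension of $M$ for one real $r$ random over $W$, then it is so for all of them.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Some name in $W$ evaluates to the given real on a set of positive measure, hence on more than half of some cylinder. Each bit of the real is then the value that the name takes on more than half of that cylinder, and this is computed in $W$.

(2) The null Borel sets coded in the two models are the same, and the reals of $W[r]$ are the values at $r$ of the Borel functions coded in $W$.

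(3) Write $W=M[A]$, with $A$ a subset of an element of $M$. The property says that $W[r]$ contains a filter on $\bbP$ which meets the dense sets in $M$ and under which $A$ and $r$ are values of nice names from $M$. The dense sets and the relevant names form sets in $M$, so this can be expressed in the forcing language over $W$. Thus the random reals with the property are those lying in a certain Borel set coded in $W$. The property is invariant under finite changes of $r$, so this set is null or conull.
\end{proof}

\begin{theorem}\label{thm:class}
Let $M$ and $N$ be ctms and let $\bbP\in M$. The following are equivalent:
\begin{enumerate}
\item ${\equiv^\Ran_N}\leq_B{\equiv^\bbP_M}$,
\item there is a generic extension $W$ of $M$, with the same reals as $N$, whose random extensions are $\bbP$-extensions of $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Let $f$ be a Borel reduction. It is a weak reduction of the restriction of $E_*$ to the reals random over $N$. Proposition~\ref{prop:rigid} gives $W$ and a conull set $X''$ of reals, random over both $N$ and $W$, on which $M[f(x)]=W[x]$. By Lemma~\ref{lem:standard}(3), all random extensions of $W$ are $\bbP$-extensions of $M$. Since $f$ is a reduction,
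\[ N[x]=N[x']\iff W[x]=W[x']\qquad(x,x'\in X''). \]
Let $\theta\in X$ belong to one of $N$ and $W$. For almost every $x$, both $x$ and $x'=x+\theta$ lie in $X''$. One of the two equations holds for this pair, so both do, and $\theta=x'-x$ lies in $N[x]\cap W[x]$. By Lemma~\ref{lem:standard}(1), $\theta\in N\cap W$.

$(2)\Rightarrow(1)$. Enumerate the $\Ran$-names in $W$. For $r$ random over $W$, let $f(r)$ be the value of the first name that evaluates to some $G\in\Gen^\bbP_M$ with $M[G]=W[r]$. This is a Borel reduction of $\equiv^\Ran_W$ to $\equiv^\bbP_M$, and Lemma~\ref{lem:standard}(2) finishes the proof.
\end{proof}

\begin{corollary}\label{cor:random}
For ctms $M$ and $N$, we have ${\equiv^\Ran_N}\leq_B{\equiv^\Ran_M}$ if and only if $N$ has the same reals as $M$ or as some random extension of $M$. The two relations are Borel bireducible if and only if $M$ and $N$ have the same reals.
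\end{corollary}

\begin{proof}
A complete subalgebra of the random algebra is a separable measure algebra. So a model between $M$ and a random extension of $M$ is either $M$ or a random extension of $M$. Conversely, adding two random reals in succession gives a random extension. Theorem~\ref{thm:class} now yields the first assertion, and the second follows from it.
\end{proof}

Say that $\bbP\in M$ is \emph{generated by a real} if every $\bbP$-extension of $M$ has the form $M[a]$ with $a\in2^\omega$.

\begin{corollary}\label{cor:forcings}
Let $\bbQ\in N$ and $\bbP\in M$. If ${\equiv^{\bbQ*\dot\Ran}_N}\leq_B{\equiv^\bbP_M}$, then every $\bbQ*\dot\Ran$-extension of $N$ has the same reals as some $\bbP$-extension of $M$. If $\bbP$ and $\bbQ$ are generated by reals, then the converse holds too. If moreover $M=N$, the condition says that every $\bbQ*\dot\Ran$-extension is a $\bbP$-extension.
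\end{corollary}

\begin{proof}
Assume the reducibility, and let $H$ be $\bbQ$-generic over $N$. The map $r\mapsto H*r$ reduces $\equiv^\Ran_{N[H]}$ to $\equiv^{\bbQ*\dot\Ran}_N$, so Theorem~\ref{thm:class} applies to $N[H]$ and gives a model $W$. For every $r$ random over $N[H]$, the model $W[r]$ is a $\bbP$-extension of $M$ with the same reals as $N[H][r]$.

Now let $\bbP$ and $\bbQ$, and hence also $\bbQ*\dot\Ran$, be generated by reals. Each extension in question is then determined by its reals and its ground model, which gives the last assertion. For the converse, consider the Borel set of pairs $(K,G)$ of generics such that $N[K]$ and $M[G]$ have the same reals. Its sections over each $K$ are countable and nonempty. By Lusin--Novikov it has a Borel uniformization, and this is a reduction.
\end{proof}

\begin{example}
Adding random reals to $M$ one after another gives a strictly \emph{decreasing} sequence
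\[ {\equiv^\Ran_M}>_B{\equiv^\Ran_{M[r_0]}}>_B{\equiv^\Ran_{M[r_0][r_1]}}>_B\cdots. \]
Letting $c$ range over a perfect set of pairwise mutually generic Cohen reals gives continuum many pairwise incomparable relations $\equiv^\Ran_{M[c]}$.
\end{example}

\begin{example}
Fix $M$. For nonempty $A\subseteq\omega$ in $M$, let $\bbP_A$ be the lottery sum of the collapses $\Col(\omega,\aleph_n)$ for $n\in A$, followed by random forcing. The summand that was used can be read off from the value of $\omega_1$. By Corollary~\ref{cor:forcings},
\[ {\equiv^{\bbP_A}_M}\leq_B{\equiv^{\bbP_B}_M}\iff A\subseteq B. \]
Every countable partial order embeds into the nonempty computable sets under inclusion, and hence into the relations $\equiv^\bbP_M$ under $\leq_B$. None of the relations $\equiv^\bbP_M$ is largest among them: for infinite $\bbP$, the relation of $\Col(\omega,|\bbP|^+)*\dot\Ran$ does not reduce to that of $\bbP$.
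\end{example}

We turn to arbitrary $E_0$-ergodic measures. The next lemma lets us apply Lemma~\ref{lem:central} to them. It is a variant of the spectral gap characterizations of strong ergodicity in \cite{HMV,Marrakchi}, and it uses the same kind of maximality argument.

\begin{lemma}\label{lem:gap}
Let $E$ be a CBER on $Y$, and let $\nu$ be quasi-invariant and $E_0$-ergodic for $E$. There is a Borel set $Z$ of positive measure such that $(E,\nu_Z)$ has an averaging system, where $\nu_Z$ is the normalized restriction of $\nu$ to $Z$.
\end{lemma}

\begin{proof}
By the Feldman--Moore theorem, $E$ is the union of the graphs of Borel involutions $\gamma_1,\gamma_2,\dots$. Let $w_j\colon Y\to(0,1]$ be a Borel version of $\min(1,d\gamma_{j*}\nu/d\nu)$. The measure $w_j\nu$ is $\gamma_j$-invariant, so
\[ e_n(A,A')=\sum_{j\leq n}\int_{A\cap\gamma_jA'}w_j\,d\nu \]
is symmetric in $A$ and $A'$. We claim that there are $n$ and $c>0$ such that
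\begin{equation}\label{eq:exp}
e_n(A,Y\setminus A)\geq c\quad\text{whenever }1/10\leq\nu(A)\leq3/5.
\end{equation}
Otherwise there are sets $A_n$, with measures in this range, such that $e_n(A_n,Y\setminus A_n)\to0$. Since $w_j>0$, we get $\nu(A_n\triangle\gamma_jA_n)\to0$ for each $j$. Passing to a subsequence, we may assume that $\sum_n\nu(A_n\triangle\gamma_jA_n)<\infty$ for each $j$. Then $y\mapsto(1_{A_n}(y))_n$ is a homomorphism to $E_0$ on a conull invariant Borel set, and we extend it by a constant. By $E_0$-ergodicity it maps a conull set into one class. This forces $\nu(A_n)(1-\nu(A_n))\to0$, a contradiction.

Consider the Borel sets $B$ with $\nu(B)\leq1/10$ and $e_n(B,Y\setminus B)\leq c\nu(B)$. This family contains $\emptyset$ and is closed under increasing countable unions, so it has a member $B$ that is maximal modulo null sets. Put $Z=Y\setminus B$. For $A\subseteq Z$ with $0<\nu(A)\leq1/2$, we have
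\[ e_n(A,Z\setminus A)>c\nu(A). \]
Indeed, otherwise $B'=B\cup A$ satisfies $\nu(B')\leq3/5$ and $e_n(B',Y\setminus B')\leq c\nu(B')<c$. Then $\nu(B')<1/10$ by \eqref{eq:exp}, contrary to maximality.

Let $K$ be the Markov kernel on $Z$ that moves from $y$ to $\gamma_jy$ with probability $w_j(y)/2n$, for each $j\leq n$ with $\gamma_jy\in Z$, and otherwise stays at $y$. It is reversible for $\nu_Z$, and we have just shown that $\int_AK(y,Z\setminus A)\,d\nu_Z\geq h\nu_Z(A)$ whenever $\nu_Z(A)\leq1/2$, with $h=c/2n$. By Cheeger's inequality for reversible kernels \cite{LS}, the spectrum of $K$ on mean-zero functions is bounded above by $1-h^2/8$. It is nonnegative, because $K$ stays in place with probability at least $1/2$. So for some $t$,
\[ \Big\|K^tu-\int u\,d\nu_Z\Big\|_2\leq\frac\eta6\|u\|_2\qquad\text{for all }u\in L^2(\nu_Z). \]

Each $K^t(y,\cdot)$ is supported on at most $s=(n+1)^t$ points of the class of $y$. Let $k$ be a large multiple of $10^4$. Obtain $K'$ from $K^t$ by rounding each transition probability down to a multiple of $1/k$, and let $r(y)\leq s/k$ be the mass lost at $y$. Choose Borel maps $T_1,\dots,T_k$, equal to the identity outside $Z$, such that $\cT u=K'u+ru$ on $Z$. The kernel $K^t-K'$ is nonnegative and has total mass $r(y)$ at $y$, so Cauchy--Schwarz gives $((K^t-K')u)^2\leq\frac skK^t(u^2)$. Therefore
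\[ \|\cT u-K^tu\|_2\leq\big(\sqrt{s/k}+s/k\big)\|u\|_2, \]
and (a) holds for large $k$. For $u\geq0$ we have $\cT u\leq K^tu+u$, which gives (b).
\end{proof}

For an infinite cardinal $\kappa$ of a ctm $W$, let $\lambda_\kappa$ be the coin-tossing measure on $2^\kappa$, which in $V$ is a Cantor space. A point $g\in2^\kappa$ is \emph{random over $W$} if it is generic for the measure algebra of $2^\kappa$ as computed in $W$. These points form a conull Borel set.

\begin{theorem}\label{thm:ergodic}
Let $\nu$ be a nonatomic $E_0$-ergodic measure for $\equiv^\bbP_M$. Then there are a generic extension $W$ of $M$, an infinite cardinal $\kappa$ of $W$, and a Borel injection $\phi$ from the points of $2^\kappa$ random over $W$ into $\Gen^\bbP_M$, such that
\begin{enumerate}
\item $M[\phi(g)]=W[g]$ for all $g$,
\item $\nu$ and $\phi_*\lambda_\kappa$ are not mutually singular.
\end{enumerate}
\end{theorem}

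\begin{proof}
We may assume that $\bbP$ is a complete Boolean algebra $\bbB$. Enumerate $\Aut^M(\bbB)$ as $(\alpha_n:n<\omega)$. The measure $\sum_n2^{-n-1}\alpha_{n*}\nu$ is nonatomic, quasi-invariant and $E_0$-ergodic. If $\phi$ works for it, then some $\alpha_n^{-1}\circ\phi$ works for $\nu$. So we may take $\nu$ to be quasi-invariant. By Lemma~\ref{lem:gap} we may then replace it by a normalized restriction for which there is an averaging system. Let $W$ and $m$ be given by Lemma~\ref{lem:central}.

In $W$, let $(\bbA,m)$ be the measure algebra obtained by completing $\bbB$ in the pseudometric $m(b\triangle b')$, with canonical homomorphism $\pi\colon\bbB\to\bbA$. Still in $W$, choose for each $a\in\bbA$ elements $b^a_n\in\bbB$ with $m(a\triangle\pi b^a_n)\leq2^{-n}$. For $U\in\St(\bbB)$ and $a\in\bbA$ put
\[ K_U=\{a\in\bbA:b^a_n\in U\text{ for all large }n\},\qquad\hat a=\{U:a\in K_U\}. \]
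By the Borel--Cantelli lemma, modulo $\bar m$-null sets $a\mapsto\hat a$ is a measure-preserving homomorphism that sends $\pi b$ to $[b]$. The model $W$ is countable, and each of its maximal antichains in $\bbA$ has total measure $1$. So for $\bar m$-almost every $U$, the set $K_U$ is $\bbA$-generic over $W$ and $U=\pi^{-1}[K_U]$. Conversely, every generic $K$ equals $K_U$ for $U=\pi^{-1}[K]$, because $a=\liminf_n\pi b^a_n$ in $\bbA$.

Let $a_0\in\bbA$ be the Boolean value of the following statement about $U=\pi^{-1}[\dot K]$:
\[ U\text{ is $\bbB$-generic over }M,\qquad W\subseteq M[U],\qquad U\notin W. \]
It can be expressed over $W$ as in the proof of Lemma~\ref{lem:standard}(3). Since $W$ is countable and $\nu$ is nonatomic, the set $Y_0$ of ultrafilters satisfying the statement has $\nu$-measure at least $9/10$. Moreover $Y_0\setminus\hat a_0$ is $\bar m$-null. It follows that $\nu$ and $\bar m\restriction\hat a_0$ are not mutually singular. Otherwise a $\nu$-conull part of $Y_0$ would be $\bar m$-null, contradicting Lemma~\ref{lem:central}(2).

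There is no atom below $a_0$, since $a_0$ forces $U\notin W$. Apply Maharam's theorem \cite{Maharam} in $W$. It writes $a_0$ as a countable disjoint join of elements $a$ for which $\bbA\restriction a$, with normalized measure, is isomorphic to the measure algebra of $2^\kappa$ for some infinite~$\kappa$. Choose such an $a$ with $\nu$ and $\bar m\restriction\hat a$ not mutually singular. The isomorphism turns each $g\in2^\kappa$ random over $W$ into a generic filter $K^g$ containing~$a$. Put $\phi(g)=\pi^{-1}[K^g]$. This map is Borel and injective. Since $a\leq a_0$,
\[ M[\phi(g)]=W[\phi(g)]=W[K^g]=W[g]. \]
Finally, $(\phi_*\lambda_\kappa)[b]=m(a\wedge\pi b)/m(a)$ for all $b\in\bbB$, so $\phi_*\lambda_\kappa$ is the normalization of $\bar m\restriction\hat a$.
\end{proof}

\begin{corollary}\label{cor:dich}
For every ctm $M$ and every $\bbP\in M$, exactly one of the following holds:
\begin{enumerate}
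\item every $E_0$-ergodic measure for $\equiv^\bbP_M$ concentrates on a single class,
\item some $\bbP$-extension of $M$ is a random extension of an intermediate model $N$.
\end{enumerate}
In the second case, ${\equiv^\Ran_N}\leq_B{\equiv^\bbP_M}$.
\end{corollary}

\begin{proof}
An $E_0$-ergodic measure is ergodic, so it either concentrates on one class or is nonatomic. If (1) fails, Theorem~\ref{thm:ergodic} therefore gives a $\bbP$-extension
\[ W[g]=W[g\restriction(\kappa\setminus\omega)][g\restriction\omega], \]
and (2) holds. If (2) holds, Lemma~\ref{lem:standard}(3) and Theorem~\ref{thm:class} give a Borel reduction $f$ of $\equiv^\Ran_N$ to $\equiv^\bbP_M$. The measure $\mu$ is $E_0$-ergodic for $\equiv^\Ran_N$ (\cite[Theorem~1.1]{Chen}). So $f_*\mu$ is nonatomic and $E_0$-ergodic, and (1) fails.
\end{proof}

\begin{corollary}\label{cor:pmp}
A CBER with a nonatomic invariant $E_0$-ergodic probability measure is not Borel reducible to any $\equiv^\bbP_M$.
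\end{corollary}

This applies to the free part of the Bernoulli shift of any non-amenable group (\cite[Appendix~A]{HK}). In particular, there is a treeable CBER that is not Borel reducible to $\equiv^\bbP_M$ for any $M$ and $\bbP$.

\begin{proof}
Suppose that $f$ reduces such a relation to $\equiv^\bbP_M$. By Lusin--Novikov, $f$ is injective on a Borel set $Y'$ of positive measure. Let $\nu$ be the image of the normalized measure on $Y'$. It is nonatomic and $E_0$-ergodic. Since $f$ is a reduction, $\nu$ is preserved by every Borel bijection between subsets of $f[Y']$ whose graph lies in $\equiv^\bbP_M$.

Take $W$, $\kappa$ and $\phi$ from Theorem~\ref{thm:ergodic}, and write $\lambda=\lambda_\kappa$. By the Lebesgue--Radon--Nikodym theorem, there are $c>0$ and a Borel set $Z$ of positive measure with $\phi[Z]\subseteq f[Y']$ and
\[ c\lambda(A)\leq\nu(\phi[A])\leq2c\lambda(A)\qquad\text{for all Borel }A\subseteq Z. \]
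Choose a cylinder $O$ in which $Z$ has relative measure greater than $1/2$. Let $\xi_0<\xi_1<\cdots$ be the natural numbers that are not among the coordinates fixed by $O$. Fixing coordinates $\xi_0$ and $\xi_1$ suitably gives a subcylinder $O'$ in which $Z$ again has relative measure greater than $1/2$. Let $\psi\colon O\to O'$ be the bijection that moves the entry at each $\xi_n$ to $\xi_{n+2}$ and inserts the two prescribed values. It divides measure by~$4$, and $W[\psi(g)]=W[g]$ for random $g$. The set $A=Z\cap\psi^{-1}[Z]$ has positive measure, and
\[ c\lambda(A)\leq\nu(\phi[A])=\nu(\phi[\psi[A]])\leq2c\lambda(A)/4, \]
a contradiction.
\end{proof}

\begin{remark}
Hyperfinite relations satisfy the first alternative of Corollary~\ref{cor:dich}, so the forcings treated in \cite{CS,DeBondt,SmytheCohen,Mathias} all fall on that side. We do not know whether that alternative implies that $\equiv^\bbP_M$ is hyperfinite. Our arguments also leave open whether some $\equiv^\bbP_M$ is an increasing union of hyperfinite relations without being hyperfinite, since such a union carries no nonatomic $E_0$-ergodic measure.
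\end{remark}

\end{document}
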